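\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{fact}[theorem]{\bf Fact}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{{\Large Monochromatic spanning Berge copies of sparse graphs and hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi proved that for large $n$ every $(r-1)$-coloring of the complete $r$-uniform hypergraph $K_n^r$ has a monochromatic Hamiltonian Berge-cycle. We extend this from the cycle to all graphs and hypergraphs of bounded degree. For large $n$, every $c$-coloring of $K_n^r$ contains a monochromatic Berge copy of every $n$-vertex graph of maximum degree at most $\Delta$ if and only if $r\geq c+\min\{c,\Delta\}$. Spanning trees of bounded degree allow $r-1$ colors, $d$-degenerate graphs allow $r-3d+1$ colors, and $t$-uniform hypergraphs of maximum degree $\Delta$ allow $r-O_t(\Delta)$ colors.

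\noindent{\small Keywords: Berge hypergraph, Ramsey number, Spanning subgraph, Graph packing.}\\
{\small AMS subject classification: 05C65, 05C55, 05D10.}
\end{abstract}

\section{\normalsize Introduction}

Let $r\geq t\geq 2$ and let $F$ be a $t$-uniform hypergraph (a graph, if $t=2$). A {\it Berge copy} of $F$ in an $r$-uniform hypergraph $H$ consists of an injection $\varphi:V(F)\to V(H)$ and distinct edges $h_e\in E(H)$, one for each $e\in E(F)$, such that $\varphi(e)\subseteq h_e$. The {\it Ramsey number} $R_c(B^rF)$ is the least $N$ for which every $c$-edge coloring of $K_N^r$ has a Berge copy of $F$ in one color. If $F$ has $n$ vertices, then $R_c(B^rF)\geq n$. Equality means that a monochromatic {\it spanning} copy is unavoidable.

Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{GLSS} conjectured that equality holds for a long cycle and $r-1$ colors, and settled the case $r=3$. An asymptotic version is due to Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS}, and the case $r=4$ to Maherani and Omidi \cite{MO}. Omidi then proved the full conjecture.

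\begin{theorem}{\rm\cite{O}}\label{omidi}
For fixed $r\geq 2$ and large $n$ we have $R_{r-1}(B^rC_n)=n$.
\end{theorem}

The study of $R_c(B^rG)$ for general graphs $G$ began in \cite{AG,GMOV,STWZ}; see also \cite{Ge}. Gerbner, Methuku, Omidi and Vizer \cite{GMOV} showed that $R_c(B^rG)=n$ for every non-complete graph $G$ of large order $n$ when $r\geq 2c$, and for every large tree when $(r,c)=(3,2)$. Thus an arbitrary graph allows about $r/2$ colors, while the cycle allows $r-1$. We show that all sparse graphs behave like the cycle. Below, $\Delta(G)$, $\delta(G)$ and $\alpha(G)$ are the maximum degree, the minimum degree and the independence number. A graph is {\it $d$-degenerate} if all its non-empty subgraphs have minimum degree at most $d$.

\begin{theorem}\label{main}
Fix $r>c\geq 1$ and $\Delta\geq 1$, put $s=r-c$, and let $n$ be sufficiently large. Then $R_c(B^rG)=n$ for every $n$-vertex graph $G$ that satisfies one of the following conditions:
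\begin{itemize}
\item[{\rm (i)}] $\Delta(G)\leq 2s$ and $\alpha(G)\geq\lfloor n/(s+1)\rfloor$;
\item[{\rm (ii)}] $G$ is a forest and $\Delta(G)\leq\Delta$;
\item[{\rm (iii)}] $G$ is $d$-degenerate, where $d\geq 1$ and $3d-1\leq s$.
\end{itemize}
\end{theorem}

Theorem \ref{omidi} is the case $s=1$, $G=C_n$ of (i). Part (ii) gives every spanning tree of bounded degree with $r-1$ colors, which is optimal. Part (iii) puts no restriction on the maximum degree. It gives every tree with $r-2$ colors and every planar graph with $r-14$ colors. For $c>s$ and graphs without isolated vertices, the bound on $\alpha(G)$ in (i) is necessary up to an additive constant; see Remark \ref{sharp}. Part (i) also determines the exact threshold for each maximum degree.

\begin{corollary}\label{exact}
Fix $r\geq 2$ and $c,\Delta\geq 1$. For sufficiently large $n$, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $R_c(B^rG)=n$ for every $n$-vertex graph $G$ with $\Delta(G)\leq\Delta$;
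\item[{\rm (b)}] $R_c(B^rG)=n$ when $G$ is the $\Delta$-th power of $C_n$;
\item[{\rm (c)}] $r\geq c+\min\{c,\Delta\}$.
\end{itemize}
\end{corollary}

Our second theorem shows that a bounded gap between $r$ and $c$ suffices for hypergraphs too.

\begin{theorem}\label{hyper}
For every $t\geq 2$ there is a constant $C(t)$ with the following property. Fix $c,\Delta\geq 1$ and $r\geq c+C(t)\Delta$, and let $n$ be sufficiently large. Then $R_c(B^rF)=n$ for every $t$-uniform hypergraph $F$ with $n$ vertices and maximum degree at most $\Delta$.
\end{theorem}

The linear dependence on $\Delta$ is best possible, again by Remark \ref{sharp}. The closest earlier results concern the tight cycle. For this hypergraph, Dorbec, Gravier and S\'ark\"ozy \cite{DGS} conjectured that $r\geq c+t-1$ suffices and proved that $r\geq ct+1$ does. Maherani and Omidi \cite{MO} improved the latter to $r\geq c(t-1)+2$. Theorem \ref{hyper} gives $r\geq c+tC(t)$. This has the conjectured dependence on $c$, but not the conjectured additive constant: our proof yields $C(t)=2^{O(t^2)}$. We do not estimate how large $n$ has to be.

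\section{\normalsize Basic definitions and some preliminaries}

We write $[c]=\{1,\ldots,c\}$ for the set of colors and $V$ for the vertex set of $K_n^r$. Let $F$ be a $t$-uniform hypergraph on $n$ vertices. We call its vertices {\it positions}, to distinguish them from the elements of $V$. The {\it shadow graph} of $F$ joins two positions whenever they lie in a common edge. A $t$-uniform hypergraph $B$ with $V(B)\subseteq V$ {\it packs} with $F$ if its vertices can be put on distinct positions so that no edge of $B$ falls on an edge of $F$.

Given a coloring of $K_n^r$, let $W_i$ be the $t$-uniform hypergraph on $V$ whose edges are the $t$-sets lying in fewer than $\binom rt$ edges of color $i$. The next lemma is standard; compare \cite{GSS2,MO,GMOV}.

\begin{lemma}\label{hall}
If $W_i$ packs with $F$, then color $i$ contains a Berge copy of $F$.
\end{lemma}

{\it Proof:} There is a copy of $F$ on $V$ in which each edge lies in at least $\binom rt$ edges of color $i$. An edge of color $i$ contains at most $\binom rt$ edges of this copy. Hall's theorem now provides distinct representatives.\epf

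Let $U$ and $U'$ be sets of size $N$. A {\it partial injection} is an injection from a non-empty subset of $U$ into $U'$. If its domain has $j$ elements, its {\it weight} is $(N-j)!/N!$, the probability that a random bijection extends it. Two partial injections {\it meet} if their domains or their ranges intersect. Lu and Sz\'ekely \cite{LS} proved that this relation gives a negative dependency graph for the corresponding events. The lopsided local lemma \cite{ES}, applied with parameters equal to twice the weights, gives the following.

\begin{lemma}{\rm\cite{ES,LS}}\label{lll}
Let $\Pi$ be a family of partial injections. Suppose that for each $\pi\in\Pi$ the members of $\Pi$ meeting $\pi$, including $\pi$ itself, have total weight at most $1/4$. Then some bijection from $U$ to $U'$ extends no member of $\Pi$.
\end{lemma}

Our lower bounds come from a variant of the colorings in \cite{GLSS,DGS,GMOV}.

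\begin{lemma}\label{lower}
Let $1\leq k\leq c$ and $r<c+k$. Suppose that the shadow graph of $F$ has independence number $\alpha$ and has $\iota$ isolated vertices. If $k(\alpha+1)+(c-k)(\iota+1)\leq n$, then $R_c(B^rF)>n$.
\end{lemma}

{\it Proof:} Take disjoint sets $X_1,\ldots,X_c\subseteq V$, of size $\alpha+1$ for $i\leq k$ and of size $\iota+1$ for $i>k$. Since $r<2k+(c-k)$, each $r$-set $h$ satisfies $|h\cap X_i|\leq 1$ for some $i\leq k$, or $h\cap X_i=\emptyset$ for some $i>k$. Give $h$ such a color $i$. In a spanning Berge copy of color $i$, the set $X_i$ would be independent in the shadow graph if $i\leq k$, and would consist of isolated vertices if $i>k$. It is too large in both cases.\epf

\begin{remark}\label{sharp}\rm
Lemma \ref{lower} justifies the sharpness assertions of Section 1. With $k=1$, it shows that a large tree of bounded degree does not allow $r$ colors. With $k=s+1\leq c$, it shows that $R_c(B^{c+s}G)>n$ whenever $G$ has no isolated vertex and $\alpha(G)\leq(n-c)/(s+1)$.

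Now let $\Delta\geq t^2$ and $q=\lfloor\Delta/t\rfloor+1$. For each non-zero $j\in\mathbb Z_q$, choose a $t$-subset of $\mathbb Z_q$ containing $0$ and $j$, and take all its translates. The resulting hypergraph has maximum degree at most $\Delta$ and a complete shadow graph. Apply Lemma \ref{lower} to a disjoint union of copies of it and fewer than $q$ isolated vertices. We find that the conclusion of Theorem \ref{hyper} requires $r\geq c+\min\{c,\lfloor\Delta/t\rfloor\}$.
\end{remark}

\section{\normalsize Outline of the proofs}

In a counterexample, no $W_i$ packs with the given graph or hypergraph. Following \cite{MO,O}, we look for a small set of vertices that contains an edge of every $W_i$. Such a set lies in boundedly many edges of $K_n^r$, so it must have at least $r$ vertices.

For Theorem \ref{main}, we first find in each $W_i$ a subgraph whose minimum degree is large compared with the number of vertices it misses. In cases (i) and (iii), we then select one edge from each of these subgraphs so that the selected edges form some closed walks and at most $s$ open walks (Claim \ref{walks}). This is the main step. The merging of walks in its proof is in the spirit of the Gallai--Milgram theorem \cite{GM}. Forests are handled by an expansion argument instead (Claim \ref{forest}). In all cases the selected edges span at most $c+s=r$ vertices. If two of these vertices can be varied independently, double counting gives a contradiction; related counts appear in \cite{O,Ge}. Otherwise $s=1$, and the coloring is so restricted that we can embed $G$ directly, using the switching argument of Sauer and Spencer \cite{SS}.

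For Theorem \ref{hyper}, we start from a random set of $O_t(\Delta)$ vertices. We show that if it often contains no $t-1$ vertices of an edge of $W_i$, and rarely contains a whole edge, then $W_i$ packs with $F$ (Claim \ref{pack}). The packing sets aside positions that can accept any vertex, as in the absorbing method \cite{RRS}, and is completed by Lemma \ref{lll}. It follows that all but $O_t(\Delta)$ colors can be dealt with at the cost of one vertex each.

\section{\normalsize The proof for graphs}

{\it Proof of Theorem \ref{main}:} We begin with three claims that do not involve the coloring. All graphs in them, other than $G$, have their vertices in $V$.

\begin{claim}\label{core}
Suppose that $G$ satisfies {\rm (i)} or {\rm (iii)} and that a graph $W$ on $V$ does not pack with $G$. Then $W$ has a subgraph $B$ with
\begin{equation}\label{eq:core}
|V(B)|>\frac{n}{s+1}\qquad\mbox{and}\qquad n-|V(B)|<2s\,\delta(B).
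\end{equation}
\end{claim}

{\it Proof of Claim \ref{core}:} Suppose that there is no such $B$. Order $V$ as $v_1,\ldots,v_n$ so that $v_p$ has minimum degree in $W[\{v_1,\ldots,v_p\}]$, and let $a=\lfloor n/(s+1)\rfloor$. For $p>a$, the vertex $v_p$ has at most $(n-p)/(2s)$ earlier neighbors.

We obtain a contradiction by packing $W$ with $G$. Put $v_1,\ldots,v_a$ on an independent set $I$ of $G$, and then place the other vertices in order. When we reach $v_p$, there are $n-p+1$ free positions. Call one {\it blocked} if it is adjacent to the position of an earlier neighbor of $v_p$. Under (i), at most $n-p$ positions are blocked, so $v_p$ can always be placed.

Now assume (iii). In any $d$-degenerate graph, at least half of the vertices have degree at most $3d-1\leq s$. Indeed, the graph has an orientation with all outdegrees at most $d$, and a vertex of degree at least $3d$ then has indegree at least $2d$.

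We can choose $I$ among the positions of degree at most $s$. For $d\geq 2$, this holds because $G$ is $(d+1)$-colorable and $n/(2d+2)\geq n/(3d)\geq a$. For $d=1$, it suffices to find in every tree on $m$ vertices an independent set of at least $m/3$ vertices of degree at most $2$. This is clear for $m\leq 2$. For $m\geq 3$, take the leaves if there are at least $m/3$ of them. Otherwise fewer than $m/3$ vertices have degree at least $3$, and we take the larger color class of the remaining vertices.

We now put each $v_p$ with $p>a$ on an unblocked free position having at most $s$ free neighbors. Then every occupied position has at most $s$ free neighbors, so at most $(n-p)/2$ positions are blocked for $v_p$. At least $(n-p+1)/2$ free positions have at most $s$ free neighbors. Hence a suitable position always exists.\epf

A {\it transversal} of graphs $B_1,\ldots,B_m$ is a multigraph formed by one edge from each $B_i$ and the ends of these edges. A pair selected twice gives two parallel edges. A component of a transversal that is not a tree has at most as many vertices as edges.

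\begin{claim}\label{walks}
If $B_1,\ldots,B_m$ satisfy \eqref{eq:core}, then they have a transversal in which at most $s$ components are trees.
\end{claim}

{\it Proof of Claim \ref{walks}:} Put $w_i=\min\{\delta(B_i),|V(B_i)|/2\}$. The two inequalities in \eqref{eq:core} give $\delta(B_i)\geq 1$ and
\begin{equation}\label{eq:width}
n-|V(B_i)|<2sw_i .
\end{equation}
We may assume that $w_1\geq\cdots\geq w_m$. By a {\it walk} we mean a sequence $u_0,\ldots,u_\ell$ with $\ell\geq 1$, together with distinct labels $i_1,\ldots,i_\ell$ such that $u_{j-1}u_j\in E(B_{i_j})$ for all $j$. It is {\it closed} if $u_0=u_\ell$ and {\it open} otherwise. We prove by induction on $m$ that some collection of walks uses each label in $[m]$ exactly once and has at most $s$ open members. This suffices, since a component containing a closed walk is not a tree.

The case $m=0$ is trivial. For $m\geq 1$, take a collection for $[m-1]$ with as few open walks as possible. If it has fewer than $s$, add an edge of $B_m$ as a new walk. So assume that it has exactly $s$. For an open walk $Q$ as above, define
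$$
\mathrm{End}(Q)=\begin{cases}
V(B_{i_1})&\mbox{if }\ell=1,\\
N_{B_{i_1}}(u_1)\cup N_{B_{i_\ell}}(u_{\ell-1})&\mbox{if }\ell\geq 2.
\end{cases}
$$
For each $x\in\mathrm{End}(Q)$, we can replace $Q$ by a walk that has the same set of labels and ends at $x$.

If $\ell\geq 2$, the two neighborhoods in the definition are disjoint. Otherwise we could replace both $u_0$ and $u_\ell$ by a common element and make $Q$ closed. Hence $|\mathrm{End}(Q)|\geq 2w_m$, and this also holds for $\ell=1$. Moreover, different open walks have disjoint sets $\mathrm{End}(Q)$, since otherwise two of them could be joined into one walk.

These $s$ sets therefore cover at least $2sw_m$ vertices. By \eqref{eq:width}, one of them contains a vertex $x$ of $B_m$. Make the corresponding walk end at $x$, and append an edge of $B_m$.\epf

\begin{claim}\label{forest}
Let $G$ be a forest and $m\geq 1$. If none of $B_1,\ldots,B_m$ packs with $G$, then they have a connected transversal.
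\end{claim}

{\it Proof of Claim \ref{forest}:} Fix a partition of $V(G)$ into two independent classes of sizes $\beta$ and $n-\beta$, with $\beta<n$. Let $\Omega_0=V$, and let $\Omega_j$ be the set of ends of those edges of $B_j$ that meet $\Omega_{j-1}$. By induction, for $j\geq 1$ each vertex of $\Omega_j$ lies in a connected transversal of $B_1,\ldots,B_j$. So it is enough to prove that $|\Omega_j|>\beta$ for all $j$.

Suppose that $|\Omega_{j-1}|>\beta\geq|\Omega_j|$. Let $P=\Omega_j\cap\Omega_{j-1}$ and $A=\Omega_j\setminus\Omega_{j-1}$, and let $P'$ be the set of non-isolated vertices of $B_j$ outside $\Omega_j$. Then $P'$ is disjoint from $\Omega_{j-1}$, and no edge of $B_j$ joins $P$ to $P'$. With $a=|A|$, we have
$$|P|\leq\beta-a\qquad\mbox{and}\qquad |P'|\leq n-\beta-a .$$

Delete pairs $(y_1,z_1),\ldots,(y_a,z_a)$ from $G$ one after another, as follows. If the current forest has an edge, let $y_i$ be a leaf and $z_i$ its neighbor. If it has none, take any two of its vertices from opposite classes. Each step removes one position from each class, and in $G$ all neighbors of each $y_i$ lie in $\{z_1,\ldots,z_a\}$.

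Put $A$ on $y_1,\ldots,y_a$. Put $P$ on undeleted positions of the first class, and $P'$ on undeleted positions of the second. Every edge of $G$ with both ends occupied now joins $P$ to $P'$. After placing the isolated vertices of $B_j$ arbitrarily, we have packed $B_j$ with $G$, a contradiction.\epf

Now suppose that the theorem fails for infinitely many $n$. For each such $n$, fix a graph $G$ as in the theorem and a $c$-coloring of $K_n^r$ with no monochromatic Berge copy of $G$. Asymptotic notation refers to this sequence. By Lemma \ref{hall}, no $W_i$ packs with $G$. Put $\Lambda=\max\{2s,\Delta\}$.

\begin{fact}\label{choice}
There are subgraphs $B_i\subseteq W_i$, for $i\in[c]$, such that $n-|V(B_i)|<\Lambda\,\delta(B_i)$ and every subfamily of them has a transversal with at most $s$ tree components.
\end{fact}

Under (i) or (iii), this follows from Claims \ref{core} and \ref{walks}. Under (ii), let $B_i$ be a smallest induced subgraph of $W_i$ that does not pack with $G$, and let $v$ have minimum degree in it. In a packing of $B_i-v$, all $n-|V(B_i)|+1$ free positions must be blocked for $v$, while at most $\Delta\,\delta(B_i)$ can be. This gives the inequality, and Claim \ref{forest} gives the transversals.

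Let $m_i$ be the least number of edges of color $i$ through a vertex. Passing to a subsequence, we may assume that each of the $2c$ numbers $m_i$ and $\delta(B_i)$ is either bounded or tends to infinity. Let $L\geq\binom r2$ be a constant that bounds all the bounded ones. Adapting a notion of \cite{O}, we say that a set of vertices {\it avoids} color $i$ if it lies in at most $L$ edges of color $i$. In particular, any set containing an edge of $B_i$ avoids $i$. We say that color $i$ has
\begin{itemize}
\item {\it type $0$} if $m_i$ is bounded;
\item {\it type $1$} if $m_i\to\infty$ and $\delta(B_i)$ is bounded;
\item {\it type $2$} if $m_i\to\infty$ and $\delta(B_i)\to\infty$.
\end{itemize}
Let $c_0,c_1,c_2$ be the numbers of colors of these types.

Some set $Z_0$ of at most $c_0$ vertices avoids all colors of type $0$. Let $T$ be the union of the sets $V\setminus V(B_i)$ over the colors of type $1$. By Fact \ref{choice}, $|T|=O(1)$. For $v\notin T$, let $U(v)$ consist of $v$ and one $B_i$-neighbor of $v$ for each color $i$ of type $1$. Then $|U(v)|\leq c_1+1$, and $U(v)$ avoids all colors of type $1$.

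Finally, take a transversal of the graphs $B_i$ of type $2$ with at most $s$ tree components. Add isolated vertices to it until it has exactly $s$ tree components, and call the result $M$. Then $|V(M)|\leq c_2+s$.

\bigskip\noindent\textbf{Case 1.} $s\geq 2$, or some tree component of $M$ has at least two edges.

In this case $M$ has two distinct non-adjacent vertices $a$ and $b$ of degree at most $1$. If $a$ is isolated, let $X=V\setminus T$. If $a$ lies on the edge $aa'$ selected from $B_i$, let $X=N_{B_i}(a')\setminus T$. Define $X'$ from $b$ in the same way. Both $|X|$ and $|X'|$ tend to infinity. If $b$ is not isolated, let $bb'$ be its edge in $M$, selected from $B_j$. If $b$ is isolated, put $j=0$, which is not a color.

For $x\in X$, the set
$$S(x)=Z_0\cup(V(M)\setminus\{a,b\})\cup U(x)$$
has at most $c_0+(c_2+s-2)+(c_1+1)=r-1$ vertices and avoids every color other than $j$. For each $(x,x')\in X\times X'$, choose an edge $h(x,x')$ of $K_n^r$ containing $S(x)\cup\{x'\}$.

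For a fixed $x$, at most $cL$ edges through $S(x)$ have a color other than $j$. So $h(x,x')$ has such a color for at most $rcL$ vertices $x'$. For a fixed $x'$ and $j\neq 0$, at most $L$ edges of color $j$ contain $b'$ and $x'$. So $h(x,x')$ has color $j$ for at most $rL$ vertices $x$. Therefore
$$|X||X'|\leq rcL|X|+rL|X'|,$$
which is false for large $n$.

\bigskip\noindent\textbf{Case 2.} $s=1$, and the tree component of $M$ has at most one edge.

\begin{fact}\label{link}
There is a color $j$ with $m_j\to\infty$ such that each $v\notin T$ lies in an $(r-1)$-set $Q(v)$ avoiding all colors other than $j$.
\end{fact}

To see this, let $Z$ consist of $Z_0$ and the vertices of the non-tree components of $M$. If the tree component is an edge selected from $B_j$, then $|Z|\leq c_0+c_2-1$, and we take $Z\cup U(v)$. Suppose instead that it is a single vertex. Then $|Z|\leq c_0+c_2$, and $Z$ avoids all colors of types $0$ and $2$. A set of at most $r-1$ vertices lies in at least $n-r+1$ edges, so it cannot avoid all colors. Hence some color $j$ has type $1$. We again take $Z\cup U(v)$, but now form $U(v)$ without choosing a $B_j$-neighbor. In both cases the set has at most $c=r-1$ vertices, and we enlarge it to an $(r-1)$-set.

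We now construct a Berge copy of $G$ in color $j$. For $v\notin T$, let
$$D(v)=\{w\in V: Q(v)\cup\{w\}\mbox{ is not an edge of color }j\}\ \cup\bigcup_{u\in Q(v)\setminus T}Q(u).$$
By Fact \ref{link}, $|D(v)|=O(1)$ uniformly in $v$. Let $T'$ consist of $T$ and the vertices that lie in $D(v)$ for more than $n/(5\Lambda)$ vertices $v$. Then $|T'|=O(1)$.

For each $z\in T'$, reserve $\Lambda$ edges of color $j$ through $z$, and in each of them choose a vertex outside $T'$, called a {\it partner} of $z$. We require all reserved edges and all partners to be distinct. This can be done greedily, because $m_j\to\infty$, while only $O(1)$ edges are already reserved or consist of vertices of $T'$ and earlier partners. Let $\Gamma$ be the graph on $V\setminus T'$ in which distinct $v$ and $w$ are adjacent if $w\in D(v)$, or $v\in D(w)$, or both lie in one reserved edge. For large $n$ we have $\Delta(\Gamma)\leq n/(4\Lambda)$.

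Since $s=1$, condition (iii) cannot hold. So $\Delta(G)\leq\Lambda$, and either $G$ is a forest, or $\Delta(G)\leq 2$ and $\alpha(G)\geq\lfloor n/2\rfloor$. In the latter case $G$ has at most $(n+1)/4$ triangles. Thus, in both cases, at least $n/4-1$ positions lie in no triangle. Put the vertices of $T'$ on such positions at pairwise distance at least $4$. Put partners of each $z\in T'$ on the positions adjacent to that of $z$. Call all the positions used so far {\it fixed}. No two of the partners placed in this way are on adjacent positions.

Complete the placement so that as few edges of $\Gamma$ as possible fall on edges of $G$. We claim that none does. Otherwise such an edge has an end $u$ on a position $y$ that is not fixed. At most $n/4$ positions hold a vertex that is $\Gamma$-adjacent to the occupant of a neighbor of $y$. At most $n/4$ positions have a neighbor whose occupant is $\Gamma$-adjacent to $u$. So we can choose a position $y'\notin N_G(y)\cup\{y\}$ that is not fixed and is of neither kind. After we exchange the occupants of $y$ and $y'$, no edge of $G$ at $y$ or $y'$ carries an edge of $\Gamma$. This contradicts minimality.

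Identify $G$ with the resulting copy on $V$. Represent the edges at $T'$ by the corresponding reserved edges. Orient $G-T'$ so that all indegrees are at most $1$. This is possible because its components are trees and cycles. Represent an arc from $v$ to $w$ by $Q(v)\cup\{w\}$. As $vw\notin E(\Gamma)$, this is an edge of color $j$, and it is not reserved.

It remains to check that distinct arcs $vw$ and $v'w'$ receive distinct edges. Suppose that $Q(v)\cup\{w\}=Q(v')\cup\{w'\}$. The orientation gives $w\neq w'$, so $w\in Q(v')$. If $v'\in Q(v)$, then $w\in D(v)$, which is impossible. Hence $v'=w$, and by symmetry $v=w'$. But no edge is oriented in both directions.

We have found a Berge copy of $G$ in color $j$. This contradiction proves Theorem \ref{main}.\epf

{\it Proof of Corollary \ref{exact}:} Assume (c). If $r\geq c+\Delta$, the graphs in (a) and (b) satisfy Theorem \ref{main}(i). Otherwise $r\geq 2c$, and we use the result of \cite{GMOV} quoted in Section 1; the case $r=2$, $c=1$ is trivial.

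If (c) fails, apply Lemma \ref{lower} with $k=\min\{c,\Delta\}$. For (b), the independence number is $\lfloor n/(\Delta+1)\rfloor$. For (a), take a disjoint union of copies of $K_{\Delta+1}$ and at most one smaller clique.\epf

\section{\normalsize The proof for hypergraphs}

{\it Proof of Theorem \ref{hyper}:} Put $D=(t-1)\Delta$. We write $N(y)$ for neighborhoods in the shadow graph of $F$, so that $|N(y)|\leq D$. Let $\xi$ be a sequence of $2D$ independent uniformly random vertices of $V$. When convenient, we identify a sequence with the set of its terms.

Given a $t$-uniform hypergraph $W$ on $V$, call a set {\it clean} if it contains at most $t-2$ vertices of each edge of $W$. Define
$$\varepsilon(W)=\mathbb P(\xi\mbox{ is clean}),\qquad \sigma(W)=\mathbb P(\xi\mbox{ contains an edge of }W),$$
and put $L=12t^23^t$ and $\gamma=(12L)^{-(t+1)}$.

\begin{claim}\label{pack}
Let $n$ be large in terms of $t$, $\Delta$ and $c$. If $\varepsilon(W)\geq 1/c$ and $\sigma(W)<\gamma\,\varepsilon(W)^{t+1}$, then $W$ packs with $F$.
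\end{claim}

{\it Proof of Claim \ref{pack}:} Put $\eta=\varepsilon(W)/6$. Then $1/(6c)\leq\eta\leq 1/6$ and
\begin{equation}\label{eq:sigma}
\sigma(W)<\Big(\frac{\eta}{2L}\Big)^{t+1}.
\end{equation}
We will use the inequality $1-(1-p)^k\geq kp/2$, which holds for $0\leq kp\leq 1$.

For a list $Z$ of $j\leq t$ vertices, let $g(Z)$ be the probability that $Z$ and $t-j$ independent uniformly random vertices together form an edge of $W$. This value does not depend on the order of the list, and it is $0$ if the list has a repetition. For $j<t$, the value $g(Z)$ is the average of $g(Z,v)$ over $v\in V$.

\medskip\noindent{\bf Step 1: Safe sets.} Put $\theta=\eta/(L\Delta)$. A $t$-set is {\it dangerous} if it is an edge of $W$. Recursively, a smaller set $Z$ is dangerous if $Z\cup\{v\}$ is dangerous for at least $\theta n$ vertices $v\notin Z$. The other sets of size at most $t$ are {\it safe}. Downward induction gives $g(Z)\leq(t-|Z|)\theta$ for every safe set $Z$.

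The empty set is safe. Suppose not, and split the first $t\Delta\leq 2D$ terms of $\xi$ into $t$ blocks of length $\Delta$. Given a dangerous set of size less than $t$, the next block extends it to a larger dangerous set with probability at least $\theta\Delta/2$. Hence $\sigma(W)\geq(\eta/(2L))^t$, contrary to \eqref{eq:sigma}.

\medskip\noindent{\bf Step 2: Exceptional vertices.} Put $\rho=(\eta/2)^t/(L\Delta)$ and $A=\{u\in V:g(u)\geq\rho\}$. We claim that $|A|<\eta n/(8D)$. Otherwise the first $D$ terms of $\xi$ contain a vertex $u\in A$ with probability at least $\eta/16$. The other $D$ terms form $\Delta$ blocks of length $t-1$, and one of these completes $u$ to an edge with probability at least $\rho\Delta/2$. Thus $\sigma(W)\geq(\eta/2)^{t+1}/(16L)$, again contrary to \eqref{eq:sigma}.

\medskip\noindent{\bf Step 3: Absorbing positions.} Select each position independently with probability $\eta/(4D)$. Keep a selected position $y$ if it has no selected neighbor and there are at most $\eta D$ pairs $(z,y')$ with $z\in N(y)$ and with $y'\in N(z)\setminus\{y\}$ selected. Given that $y$ is selected, each requirement fails with probability at most $1/4$, by Markov's inequality. So in some outcome we keep at least $\eta n/(8D)$ positions.

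Let $Y$ consist of $\lceil\eta n/(8D)\rceil$ of them. Put $P=\bigcup_{y\in Y}N(y)$, and $\mu(z)=|N(z)\cap Y|$ for $z\in P$. Then $P\cap Y=\emptyset$, $|P|\leq\eta n/4$, $|A|<|Y|$, and
\begin{equation}\label{eq:mu}
\sum_{z\in N(y)}(\mu(z)-1)\leq\eta D\qquad\mbox{for every }y\in Y.
\end{equation}

\medskip\noindent{\bf Step 4: Live sequences.} Fix an order of $P$. For $z\in P$, let $\lambda(z)=\eta$ if $\mu(z)=1$, and $\lambda(z)=1-1/(2\mu(z))$ otherwise. Let $y\in Y$, and list $N(y)$ in order as $z_1,\ldots,z_\ell$. We consider sequences of vertices of $V$, with repetitions allowed. A sequence of length $\ell$ is {\it live for $y$} if it is clean. A sequence of length $j<\ell$ is live for $y$ if at least $\lambda(z_{j+1})n$ of its one-term extensions are live for $y$.

We claim that the empty sequence is live for $y$. Suppose not. Extend $\xi$ to an infinite sequence of independent uniformly random vertices, and read its terms one by one. Starting from the empty sequence, append the current term if the result is not live, and skip it otherwise. Stop at length $\ell$. The sequence obtained is not clean.

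The expected number of terms skipped while we wait for the $j$-th entry is at most $\lambda(z_j)/(1-\lambda(z_j))$. This is at most $2\eta$ if $\mu(z_j)=1$, and it equals $2\mu(z_j)-1\leq 3(\mu(z_j)-1)$ otherwise. By \eqref{eq:mu}, the expected total number of skipped terms is at most $5\eta D$. If the first $2D$ terms form a clean set, then more than $D$ terms are skipped. Markov's inequality gives $\varepsilon(W)\leq 5\eta$, a contradiction.

\medskip\noindent{\bf Step 5: Embedding $P$.} We map the positions of $P$, in order, to distinct vertices of $V$. For $e\in E(F)$, let $Z_e$ be the image of the part of $e$ embedded so far. We maintain two properties: each $Z_e$ is safe, and for each $y\in Y$ the image of the embedded part of $N(y)$ is live for $y$. Both hold initially, by Steps 1 and 4.

Consider the next position $z$. The number of vertices that preserve the second property is at least $\eta n$ if $\mu(z)=1$, and at least $n/2\geq\eta n$ otherwise. At most $\eta n/4$ vertices are already used, and at most $\Delta\theta n\leq\eta n/4$ unused vertices would violate the first property. So there are at least $\eta n/2$ admissible images. We choose one uniformly at random.

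Let $E'$ be the set of edges of $F$ that are disjoint from $Y$ and not contained in $P$. For $u\in V\setminus A$, consider
$$\Phi_u=\sum_{e\in E'}(2/\eta)^{|e\cap P|-|Z_e|}\,g(Z_e,u).$$
Suppose that $e\in E'$ and that $z\in e$ receives the random image $v$. The conditional expectation of $g(Z_e,v,u)$ is then at most $(2/\eta)g(Z_e,u)$. Hence $\Phi_u$ is a supermartingale. Its initial value is at most $\Delta n(2/\eta)^t\rho=n/L$, and each step changes it by at most $\Delta(2/\eta)^t\leq\Delta(12c)^t$. By Azuma's inequality, its final value exceeds $2n/L$ with probability $e^{-\Omega(n)}$. By a union bound, we can fix an embedding of $P$ that has both properties and satisfies
\begin{equation}\label{eq:phi}
\sum_{e\in E'}g(Z_e,u)\leq 2n/L\qquad\mbox{for all }u\in V\setminus A.
\end{equation}

\medskip\noindent{\bf Step 6: Completing the packing.} Map $Y$ injectively to unused vertices so that all unused vertices of $A$ are covered. An edge of $F$ through $y\in Y$ has $t-1$ positions in $N(y)$. Their images lie in a clean set, so this edge is not mapped to an edge of $W$. Neither is an edge inside $P$, since its image is safe.

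At least $n/2$ positions remain, and equally many vertices, none of them in $A$. For each $e\in E'$, forbid every injection $\pi$ from $e\setminus P$ into the remaining vertices for which $Z_e\cup\pi(e\setminus P)\in E(W)$. Write $j=|e\setminus P|$. There are at most $n^jg(Z_e)$ such injections, and at most $jn^{j-1}g(Z_e,u)$ of them have a given vertex $u$ in their range. For large $n$, each has weight at most $(3/n)^j$.

Since all sets $Z_e$ are safe, the forbidden injections that involve a given position have total weight at most $\Delta 3^t t\theta\leq t3^t/L$. By \eqref{eq:phi}, those that involve a given vertex have total weight at most $2t3^t/L$. So those that meet a given forbidden injection have total weight at most $3t^23^t/L=1/4$. Lemma \ref{lll} completes the packing.\epf

Suppose now that a $c$-coloring of $K_n^r$ has no monochromatic Berge copy of $F$. By Lemma \ref{hall}, no $W_i$ packs with $F$. In particular, every $W_i$ has an edge. Choose a largest set $J\subseteq[c]$, possibly empty, for which some set $S_0$ of at most $|J|$ vertices contains an edge of $W_i$ for every $i\in J$.

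By maximality, a set of at most $2D$ vertices contains an edge of $W_i$ for fewer than $2D$ colors $i\notin J$. Hence $\sum_{i\notin J}\sigma(W_i)<2D$. By Claim \ref{pack}, each color satisfies $\varepsilon(W_i)^{t+1}\leq 1/c+\sigma(W_i)/\gamma$. Therefore
$$\sum_{i\notin J}\varepsilon(W_i)^{t+1}\leq 1+2D/\gamma .$$
The union of $t+1$ independent copies of $\xi$ is clean for $W_i$ with probability at most $\varepsilon(W_i)^{t+1}$. So some set $S$ of at most $2(t+1)D$ vertices is clean for at most $1+2D/\gamma$ colors outside $J$.

For each of these colors, add a whole edge of $W_i$ to $S_0\cup S$. For every other color $i\notin J$, the set $S$ contains at least $t-1$ vertices of an edge of $W_i$, and we add the missing vertex, if any. The resulting set contains an edge of every $W_i$, and its size is at most
$$c+2(t+1)D+t(1+2D/\gamma)<c+C(t)\Delta\leq r$$
for a suitable $C(t)=2^{O(t^2)}$. It therefore lies in at least $n-r+1$ edges of $K_n^r$, but in fewer than $\binom rt$ edges of each color. This is impossible for large $n$, and Theorem \ref{hyper} follows.\epf

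\end{document}
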